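\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage, amsmath, amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{PT}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\monbar}{\overline{\mathcal{M}}_{0,n}}

\title{A Quadratic Gr\"obner Basis for Parke--Taylor Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

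\begin{document}

\begin{abstract}
The Parke--Taylor variety is the log canonical embedding of $\monbar$, written in coordinates given by MHV amplitudes. Hollering and Pavlov described its ideal up to saturation. We prove that, over every infinite field and after a linear change of coordinates, this ideal has a quadratic Gr\"obner basis, and we determine the initial ideal. We give explicit quadrics in the Parke--Taylor coordinates that generate the ideal over $\zz$, without saturation, and a closed generating series for its Hilbert function. In particular, the products of two Parke--Taylor functions span a space of dimension $(n-1)^{n-3}$. We also settle two conjectures of Hollering and Pavlov for all $n\geq 7$. Their quadratic binomials generate a sublattice of index exactly two in the lattice of binomial identities, not the whole lattice. Together with the lifted Pl\"ucker relations they nevertheless generate the Parke--Taylor ideal in the Laurent ring.
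\end{abstract}

\maketitle

\section{Introduction}

To a cyclic ordering $\sigma$ of $n$ particles one attaches the Parke--Taylor function
\[
\frac{1}{p_{\sigma_1\sigma_2}\,p_{\sigma_2\sigma_3}\cdots p_{\sigma_n\sigma_1}},
\]
where the $p_{ij}$ are the Pl\"ucker coordinates of $\mathrm{Gr}(2,n)$. These functions are the building blocks of MHV gluon amplitudes \cite{PT}. The $(n-2)!$ orderings that begin with $12$ give a basis of their span. This basis parametrizes the \emph{Parke--Taylor variety} $\pt_n\subset\pp^{(n-2)!-1}$ of Hollering and Pavlov \cite{HP}, whose ideal $I_n$ consists of the nonlinear Parke--Taylor identities. They showed that $\pt_n$ is the log canonical embedding of $\monbar$ \cite[Theorem 3.9]{HP}. They also showed that $I_n$ is obtained from binomials and lifts of Pl\"ucker relations by saturating with respect to the product of the variables \cite[Theorem 5.1]{HP}.

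The strongest earlier result on this ideal that we know is due to Keel and Tevelev \cite{KT}. In characteristic zero they proved that the coordinate ring is Koszul and that $I_n$ is a sum of ideals of Segre varieties. Monin and Rana \cite{MR} found cubic equations for $\monbar$ in $\pp^1\times\cdots\times\pp^{n-3}$, and Gillespie, Griffin and Levinson \cite{GGL} proved that these define it as a scheme. More recent work treats log canonical models of arbitrary hyperplane arrangement complements. These are projectively normal and arithmetically Cohen--Macaulay in every characteristic by Eur, Fink and Larson \cite{EFL}. Over $\cc$ they are cut out as schemes by quadrics, by Hollering, Pavlov and Pratt \cite{HPP}.

Our main result, Theorem \ref{thm:gb}, is that \emph{$I_n$ has a quadratic Gr\"obner basis for every $n$}, over any infinite field, after a linear change of coordinates. For graded algebras this property is strictly stronger than being Koszul \cite{ERT}, so the result strengthens the Koszulness theorem of Keel and Tevelev and extends it to all characteristics. It is enough to replace a Catalan number of the $(n-2)!$ coordinates. If the remaining coordinates are also chosen generally, we obtain a complete list of the leading monomials. Some change of coordinates is necessary for the reverse lexicographic orders that we use. We do not know whether another term order works in the original coordinates (Remark \ref{rem:coords}).

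We also describe the ideal in the original coordinates. Every rooted tree gives a linear form, the sum of the Parke--Taylor variables over its linear extensions. Theorem \ref{thm:gens} states that the quadrics which exchange the parents of one vertex between two trees generate $I_n$ over $\zz$. This removes the saturation from the description in \cite{HP}. Theorem \ref{thm:hilb} computes the Hilbert function, and it shows that $I_n$ has exactly
\[
\binom{(n-2)!+1}{2}-(n-1)^{n-3}
\]
minimal generators. This explains the numbers $5$ and $175$ computed in \cite{HP} for $n=5,6$.

Finally, we decide the two conjectures that were proposed in \cite{HP} to make their theorem explicit. Conjecture 4.12 there says that two families of quadratic binomials generate the lattice of all binomial identities when $n\geq7$. Theorem \ref{thm:lattice} shows that they generate a sublattice of index two, and that one more quadric repairs the statement. Conjecture 5.8, which concerns the ideal in the Laurent ring, is true for $n\ge 7$ all the same (Theorem \ref{thm:laurent}).

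The proof of the main result has two parts. The first is a vanishing theorem for Kapranov's line bundles, which expresses multigraded regularity in the sense of \cite{MS,HSS}. Its proof forgets one point at a time, as do the arguments of \cite{KT}. Hering \cite{Hering} showed that regularity of this kind implies the Koszul property. The second part obtains a Gr\"obner basis from it by restricting to general complete intersections. This is modelled on the work of Eisenbud, Reeves and Totaro on Veronese rings \cite{ERT}, on the Gr\"obner flags of Conca, Rossi and Valla \cite{CRV}, and on the classical proof of independence of standard monomials.

Section \ref{sec:prelim} introduces the tree coordinates and recalls what we need about $\monbar$. Section \ref{sec:gb} contains the Gr\"obner basis and the Hilbert function. Section \ref{sec:lattice} is about the lattice of binomial identities, and Section \ref{sec:ideal} gives generators of the ideal in the polynomial ring and in the Laurent ring.

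\section{Preliminaries}\label{sec:prelim}

Put $k=n-2$ and rename the particles $1,2,3,\dots,n$ as $\infty,0,1,\dots,k$. An ordering that begins with $\infty,0$ is then a word $\sigma\in S_k$, and we set $\sigma_0=0$. Place the point $\infty$ at infinity and the point $i$ at $x_i$. Up to a common factor, the Parke--Taylor functions become
\[
f_\sigma=\prod_{i=1}^k\frac{1}{x_{\sigma_i}-x_{\sigma_{i-1}}}.
\]
Let $\kk$ be a field or $\zz$. We write $I_n\subset\kk[z_\sigma:\sigma\in S_k]$ for the kernel of $z_\sigma\mapsto f_\sigma$, and $R=\bigoplus_m R_m$ for the quotient. For $\kk=\cc$ this is the homogeneous coordinate ring of $\pt_n$. Its formation commutes with field extensions.

\subsection{Tree coordinates}
A \emph{tree} is a tree on $\{0,\dots,k\}$ rooted at $0$, and $T(j)$ denotes the parent of $j$. It is \emph{increasing} if $T(j)<j$ for all $j\geq1$. Define
\[
z_T=\sum z_\sigma,
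\]
summed over all $\sigma$ such that $T(j)$ precedes $j$ in $0\sigma$ for every $j\geq 1$. Put $y_{ij}=1/(x_j-x_i)$. The next lemma is well known. Part (1) is a case of an identity of Greene \cite{Greene}, and part (2) is the change of coordinates in \cite[Theorem 3.9]{HP}.

\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item The form $z_T$ maps to $\prod_{j=1}^k y_{T(j)j}$.
\item The $z_T$ with $T$ increasing are a $\zz$-basis of the linear forms, and their images are linearly independent over every field.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting a letter $j$ between neighbours $a,b$ multiplies $f_\sigma$ by $y_{aj}-y_{bj}$. Appending it after the last letter $a$ multiplies $f_\sigma$ by $y_{aj}$. The sum over all positions to the right of $a$ therefore telescopes to $y_{aj}$, and (1) follows by removing a leaf.

Let $\iota_a$ be the linear operator that inserts $k$ in all positions to the right of $a$. Insertion directly after $a$ is $\iota_a-\iota_b$ if $a$ has a successor $b$, and $\iota_a$ otherwise. By induction the $k!$ forms in (2) span, so they are a basis. Independence of the images follows by induction from partial fractions in $x_k$.
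\end{proof}

Let $S=\kk[Y_{ij}:0\le i<j\le k]$, graded by $\deg Y_{ij}=e_j\in\zz^k$, and put $\one=(1,\dots,1)$. We identify the linear forms in the $z_\sigma$ with $S_{\one}$ by setting $z_T=\prod_jY_{T(j)j}$ for increasing $T$. Every monomial of degree $m\one$ is a product of $m$ monomials of degree $\one$. Hence $R_m$ is the image of $S_{m\one}$ under $Y_{ij}\mapsto y_{ij}$.

\subsection{Kapranov's line bundles}
Let $\kk$ be a field, and let $X_j$ be the moduli space of stable rational curves marked by $\infty,0,\dots,j$. It is smooth and projective of dimension $j-1$, and $X_k=\monbar$. Let $L_j$ be the cotangent line bundle of the point $j$ on $X_j$, pulled back to $X_{k}$. For $d\in\zz^k$ put $\co(d)=\bigotimes_j L_j^{d_j}$. The bundle $L_1$ is trivial, and $\co(\one)$ is the log canonical bundle. We use the following standard facts, valid in every characteristic; see \cite{Knudsen}, \cite{Kapranov} and \cite[Section 2]{KT}.

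\begin{enumerate}
\item[(M1)] The forgetful map $X_{j+1}\to X_j$ is the universal curve. If $\omega$ is its relative dualizing sheaf and $s_\infty,s_0,\dots,s_j$ are its sections, then $L_{j+1}=\omega(s_\infty+s_0+\dots+s_j)$ and $s_j^*\omega=L_j$.
\item[(M2)] Let $C$ be a family of stable rational curves with sections $s_\infty,s_0,\dots,s_p$, where $p\geq2$. Let $c:C\to C'$ be the stabilization after forgetting $s_p$. Then $Rc_*\co_C=\co_{C'}$ and $c^*\omega_{C'}(s_\infty+\dots+s_{p-1})=\omega_C(s_\infty+\dots+s_{p-1})$.
\item[(M3)] The sections $y_{ij}\,dx_j$, for $0\le i<j$, generate $L_j$.
\end{enumerate}
By (M3), each $F\in S_d$ gives a section of $\co(d)$, and this section is zero exactly when $F(y)=0$. Thus $R_m\subseteq H^0(X_k,\co(m\one))$.

\section{A Gr\"obner basis for the Parke--Taylor ideal}\label{sec:gb}

We first define the numbers that describe the initial ideal. For $d\in\zz^k$ write $d'=(d_1,\dots,d_{k-1})$. Define polynomials $\chi_k(d)$ by $\chi_1=1$ and, for $d_k\geq0$,
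\begin{equation}\label{eq:rec}
\chi_k(d)=\chi_{k-1}(d')+\sum_{p=1}^{k-1}\ \sum_{r=0}^{d_k-1}\chi_{k-1}(d'+re_p).
\end{equation}
Let $\nabla_jF(d)=F(d)-F(d-e_j)$ and $\nabla^b=\prod_j\nabla_j^{b_j}$.

\begin{definition}
A vector $b\in\nn^k$ is a \emph{ballot vector} if $b_1+\dots+b_i\le i-1$ for all $i$. We order ballot vectors componentwise and put
\[
h_b=(\nabla^b\chi_k)(\one),\qquad \nu_b=h_b-\#\{a \text{ ballot}: a\geq b\}.
\]
\end{definition}

The number of ballot vectors is the Catalan number $\frac1{k+1}\binom{2k}{k}$. For each $j$ choose a general basis $\ell_{j,0},\dots,\ell_{j,j-1}$ of $S_{e_j}=\langle Y_{0j},\dots,Y_{j-1,j}\rangle$. Lemma \ref{lem:flags} states the only genericity that is needed. To a ballot vector $b$ we attach the linear form
\[
u_b=\ell_{1,b_1}\ell_{2,b_2}\cdots\ell_{k,b_k}\in S_{\one}.
\]

\begin{theorem}\label{thm:gb}
Let $\kk$ be an infinite field and $n\geq4$. The forms $u_b$ are linearly independent. Complete them to a basis of the linear forms by any $w_1,\dots,w_N$, for instance by suitable variables $z_\sigma$. Order the new variables totally so that $u_a<u_b$ whenever $a<b$, and so that $u_b<w_1<\dots<w_N$ for all $b$. Then $I_n$ has a quadratic Gr\"obner basis for the degree reverse lexicographic order.

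If the $w_i$ are general, the initial ideal is generated by the monomials
\[
u_au_b\quad(a,b\text{ incomparable}),\qquad u_bw_i\quad(i>\nu_b),\qquad w_iw_j\quad(i\le j).
\]
Moreover, $\dim R_m=\chi_k(m\one)$ for all $m\geq0$.
\end{theorem}

Before giving the proof we record a consequence and work out the first case.

\begin{corollary}\label{cor:koszul}
Over every field, $R$ is Koszul and $\dim R_m=\chi_k(m\one)$.
\end{corollary}

\begin{proof}
An algebra with a quadratic Gr\"obner basis is Koszul, and both claims can be checked after extending the field.
\end{proof}

\begin{example}
Let $n=5$. Then $\chi_3(d)=(d_2+1)(2d_3+1)+\binom{d_3}{2}$. We omit $b_1=0$ from the notation. The ballot vectors are $00,10,01,11,02$, with $h_b=6,3,4,2,1$ and $\nu_b=1,1,1,1,0$. There is one further variable $w$, and the initial ideal is
\[
\langle u_{10}u_{01},\ u_{10}u_{02},\ u_{11}u_{02},\ u_{02}w,\ w^2\rangle .
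\]
\end{example}

The geometric input for Theorem \ref{thm:gb} is the following vanishing result. For $d\in\zz^k$ put $\delta(d)=\sum_j\max(0,1-d_j)$.

\begin{lemma}\label{lem:vanish}
For all $d\in\zz^k$ we have $\chi(X_k,\co(d))=\chi_k(d)$, and
\[
H^i(X_k,\co(d))=0\qquad\text{for } i\geq\max(1,\delta(d)).
\]
\end{lemma}

\begin{proof}
We induct on $k$. The space $X_1$ is a point, so let $k\geq2$ and put $e=d_k$. For $1\le p\le k-1$, let $C_p\to X_{k-1}$ be the pullback of the universal curve over $X_p$. Put $N_p=\omega_{C_p}(s_\infty+s_0+\dots+s_p)$, and let $E_p$ be the tensor product of $N_p^{e}$ with the pullback of $\co(d')$. By (M1), $(C_{k-1},E_{k-1})=(X_k,\co(d))$. At the other end, $C_1=X_{k-1}\times\pp^1$ and $N_1=\co_{\pp^1}(1)$.

For $p\geq2$, consider the contraction $c:C_p\to C_{p-1}$. By (M2) we have $c^*E_{p-1}=E_p(-e\,s_p)$, and this bundle has the same cohomology as $E_{p-1}$. On the section $s_p\cong X_{k-1}$, the bundle $N_p$ is trivial by the residue map, and $\co(-s_p)$ restricts to $L_p$. Hence
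\[
E_p(-r\,s_p)|_{s_p}\cong\co(d'+re_p)\qquad\text{for all }r\in\zz.
\]

Suppose that $e\geq0$. Then $E_p/c^*E_{p-1}$ has a filtration with quotients $\co(d'+re_p)$ for $0\le r<e$, and $H^i(E_1)=H^i(\co(d'))^{\oplus(e+1)}$. Since $\delta(d'+re_p)\le\delta(d)$, the vanishing follows by induction. Adding Euler characteristics gives \eqref{eq:rec}, because $L_1$ is trivial. The Euler characteristic of $\co(d)$ is a polynomial in $d$, so it equals $\chi_k(d)$ everywhere.

Suppose that $e<0$. Then $c^*E_{p-1}/E_p$ has a filtration with quotients $\co(d'-re_p)$ for $1\le r\le|e|$, and $H^i(E_1)=H^{i-1}(\co(d'))^{\oplus(|e|-1)}$. So it suffices to show that $H^{i-1}(\co(d'-re_p))=0$ for $0\le r\le|e|$. If $i\geq\delta(d)=\delta(d')+|e|+1$, then
\[
i-1\geq\delta(d')+|e|\geq\max\bigl(1,\delta(d'-re_p)\bigr),
\]
and the induction hypothesis applies.
\end{proof}

In particular $h^0(\co(m\one))=\chi_k(m\one)$ for $m\geq1$. The recursion gives $\chi_k(\one)=k!$, so Lemma \ref{lem:trees} shows that $R_1=H^0(X_k,\co(\one))$.

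For $b\in\nn^k$ with $b_j\le j$, let $Z_b\subseteq X_k$ be the zero scheme of the sections $\ell_{j,s}$ with $s<b_j$. Note that $Z_a\subseteq Z_b$ if $a\geq b$. We write $|b|=\sum_j b_j$.

\begin{lemma}\label{lem:flags}
For a general choice of the bases $\ell_{j,s}$, each $Z_b$ is empty or of pure codimension $|b|$. For any choice with this property the following hold.
\begin{enumerate}
\item $Z_b$ is nonempty if and only if $b$ is a ballot vector. For all other $b\in\nn^k$ we have $\nabla^b\chi_k=0$.
\item For ballot vectors $a,b$, the form $u_a$ vanishes on $Z_b$ unless $a\geq b$, and $u_b$ is a nonzerodivisor on $\co_{Z_b}$.
\item The restriction map $R_1\to H^0(Z_b,\co(\one))$ is surjective, and its target has dimension $h_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition on the dimensions is open. To satisfy it, choose the sections one at a time, each nonzero on every component of the finitely many schemes $Z_b$ defined so far. This is possible by (M3), since $\kk$ is infinite. As $X_k$ is smooth, the equations of $Z_b$ are then locally a regular sequence. Their Koszul complex resolves $\co_{Z_b}$. Its $i$-th term is a sum of bundles $\co(-a)$ with $a\in\nn^k$ and $|a|=i$, and it gives
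\begin{equation}\label{eq:koszul}
\chi(Z_b,\co(d))=\nabla^b\chi_k(d).
\end{equation}

(1) The scheme $Z_{(b_1,\dots,b_i,0,\dots,0)}$ is the preimage of a subscheme of $X_i$ under a flat map. If it is nonempty, its codimension is therefore at most $i-1$. So $Z_b$ is empty unless $b$ is a ballot vector. By \eqref{eq:koszul}, $\nabla^b\chi_k=0$ for the other $b$ with $b_j\le j$. This includes $b=je_j$, and so the vanishing extends to all the remaining $b\in\nn^k$.

For the converse we may increase $b_k$ until $|b|=k-1$. Let $V_k$ be the part of $\chi_k$ of degree $k-1$. By \eqref{eq:rec},
\[
V_k(d)=\sum_{p=1}^{k-1}\int_0^{d_k}V_{k-1}(d'+re_p)\,dr,
\]
so $V_k$ has nonnegative coefficients. For $k\geq2$ we have $b_k\geq1$, and $b'+(b_k-1)e_{k-1}$ is a ballot vector with sum $k-2$. By induction, the term $p=k-1$ shows that $d^b$ has a positive coefficient in $V_k$. Thus $\nabla^b\chi_k\neq0$, and $Z_b\ne\emptyset$ by \eqref{eq:koszul}. (These coefficients encode the multidegrees studied in \cite{CGM}.)

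(2) If $a_j<b_j$, then the factor $\ell_{j,a_j}$ of $u_a$ vanishes on $Z_b$. Each factor $\ell_{j,b_j}$ of $u_b$ cuts out $Z_{b+e_j}$ in the Cohen--Macaulay scheme $Z_b$, so it is a nonzerodivisor.

(3) Twist the Koszul complex by $\co(\one)$. Since $\delta(\one-a)=|a|$, Lemma \ref{lem:vanish} shows that its $i$-th term has no cohomology in degrees $\geq\max(1,i)$. It follows that the restriction map is surjective and that $\co_{Z_b}(\one)$ has no higher cohomology. Now apply \eqref{eq:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gb}]
By Lemma \ref{lem:flags}(1) and (2), the form $u_a$ is nonzero on $Z_a$, while every $u_c$ that precedes it in the total order vanishes there. So the $u_a$ are linearly independent.

For a ballot vector $b$, let $B_b$ be the set of variables whose restriction to $Z_b$ is not in the span of the restrictions of the smaller variables. These sets have three properties.
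\begin{enumerate}
\item[(i)] $|B_b|=h_b$, by Lemma \ref{lem:flags}(3).
\item[(ii)] $B_a\subseteq B_b$ if $a\geq b$, because $Z_a\subseteq Z_b$.
\item[(iii)] $u_a\in B_b$ if and only if $a\geq b$. Indeed, $u_a\in B_a$ by the previous paragraph, which gives one direction by (ii). The other direction is Lemma \ref{lem:flags}(2).
\end{enumerate}
Call a monomial of degree $m\geq 1$ \emph{good} if it has the form
\[
u_{b^1}\cdots u_{b^{m-1}}\,v,\qquad b^1\le\dots\le b^{m-1},\quad v\in B_{b^{m-1}}.
\]
In degree one this means that every variable is good. By (iii) the factors are listed in increasing order, so the expression is unique.

\emph{Good monomials are standard.} We prove the following by induction on $m\geq2$: if a form $F$ has the displayed good monomial as its leading monomial, then $F$ does not vanish on $Z_{b^1}$. In the reverse lexicographic order, every monomial of $F$ is divisible by $u_{b^1}$ or by a smaller variable. The smaller variables vanish on $Z_{b^1}$. So on $Z_{b^1}$ we have $F=u_{b^1}F'$, where $F'$ has leading monomial $u_{b^2}\cdots u_{b^{m-1}}v$. If $m=2$, then $F'$ is nonzero on $Z_{b^1}$ because $v\in B_{b^1}$. If $m>2$, then by induction $F'$ is nonzero already on $Z_{b^2}\subseteq Z_{b^1}$. Since $u_{b^1}$ is a nonzerodivisor on $Z_{b^1}$, the claim follows. Thus no good monomial lies in $\mathrm{in}(I_n)$.

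\emph{Standard monomials are good.} For $m\geq2$, we count good monomials according to $b=b^{m-1}$. By (i) their number is
\[
\sum_{b}h_b\prod_j\binom{b_j+m-2}{b_j}=\Bigl(\prod_j(1-\nabla_j)^{-(m-1)}\chi_k\Bigr)(\one)=\chi_k(m\one).
\]
Here Lemma \ref{lem:flags}(1) lets us sum over all $b\in\nn^k$, and $(1-\nabla_j)^{-1}$ acts on polynomials as the shift by $e_j$. The number of standard monomials is $\dim R_m\le h^0(\co(m\one))=\chi_k(m\one)$. So equality holds, and the two sets of monomials coincide.

\emph{Goodness is a quadratic condition.} Suppose that all quadratic divisors of a monomial are good. Then it contains at most one factor $w_i$, counted with multiplicity. By (iii), the indices of its factors $u_b$ form a chain. If $w_i$ occurs, it lies in $B_b$ for the largest index $b$ of this chain. So the monomial is good. Hence $\mathrm{in}(I_n)$ is generated by the quadratic monomials that are not good.

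Finally, if the $w_i$ are general, then (i) and (iii) give $B_b=\{u_a:a\geq b\}\cup\{w_1,\dots,w_{\nu_b}\}$ for all $b$. This yields the stated list.
\end{proof}

\begin{remark}\label{rem:coords}
For $n\geq6$ and $\kk=\cc$, no degree reverse lexicographic order on the original variables $z_\sigma$ gives a quadratic Gr\"obner basis. To see this, set $x_0=0$ and $x_{\sigma_i}=t^{k-i}$, and let $t\to0$. The limit is the coordinate point of $z_\sigma$, so this point lies on $\pt_n$. Hence no quadric in $I_n$ involves a square, and a quadratic initial ideal would be radical. If $z_\sigma$ is the smallest variable, then $\mathrm{in}(I_n+\langle z_\sigma\rangle)=\mathrm{in}(I_n)+\langle z_\sigma\rangle$, so the divisor of $z_\sigma$ would be reduced. But on the boundary divisor where the points $0,\sigma_2,\sigma_4$ collide, $f_\sigma/f_\tau$ vanishes to order two for any $\tau$ that begins with $\sigma_2\sigma_4$.

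We do not know whether some other term order works in the variables $z_\sigma$, or whether Theorem \ref{thm:gb} holds over all finite fields.
\end{remark}

We close this section by solving the recursion \eqref{eq:rec} on the diagonal. Write $R^{(n)}$ for the ring $R$ on $n$ particles, over any field.

\begin{theorem}\label{thm:hilb}
Fix $m\geq1$, and define $\theta\in t\,\qq[[t]]$ by
\[
t=\sum_{i\geq0}(-1)^i\binom{m+i-1}{i}\frac{\theta^{i+1}}{(i+1)!}.
\]
Then
\[
1+\sum_{n\geq3}\dim R^{(n)}_m\,\frac{t^{n-2}}{(n-2)!}=e^{\theta}.
\]
In particular $\dim R^{(n)}_2=(n-1)^{n-3}$, and $I_n$ is minimally generated by $\binom{(n-2)!+1}{2}-(n-1)^{n-3}$ quadrics.
\end{theorem}

\begin{proof}
Unwinding \eqref{eq:rec}, we see that $\chi_k(m\one)$ counts increasing trees $T$ together with an integer $r_j$ for each $j$ with $T(j)\neq0$, subject to
\[
0\le r_j<D_j,\qquad\text{where } D_j=m+\sum_{T(c)=j}r_c.
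\]
Deleting the vertex $0$ leaves a set of weighted increasing trees whose roots carry no weight. Let $B(t,u)$ be the exponential generating series of such trees, where $t$ marks vertices and the exponent of $u$ is the value of $D$ at the root. Put $\theta=B(t,1)$. Then $1+\sum_{k\geq1}\chi_k(m\one)t^k/k!=e^\theta$, and it remains to identify $\theta$.

Put $v=1-u$ and $G=(\theta-B)/v$. The series $G$ is obtained from $B$ by replacing $u^D$ with $1+u+\dots+u^{D-1}$. Deleting the root therefore gives $\partial_tB=u^me^G$. For $E=e^{-G}$ this equation is linear:
\[
\theta'(t)\,E+v\,\partial_tE=u^m .
\]
Since $\theta=t+\cdots$, we may use $\theta$ as the variable and write $t=\tau(\theta)$. The equation becomes $(1+v\partial_\theta)E=(1-v)^m\tau'(\theta)$ in $\qq[[\theta,v]]$. Its unique solution is
\[
E=(1-v)^m\sum_{i\geq0}(-v)^i\tau^{(i+1)}(\theta).
\]
At $\theta=0$ we have $E=1$. Hence $\tau^{(i+1)}(0)=(-1)^i\binom{m+i-1}{i}$, as claimed.

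For $m=2$ we get $t=\theta e^{-\theta}$, and Lagrange inversion gives $e^\theta=\sum_k(k+1)^{k-1}t^k/k!$. The last claim follows because $I_n$ is generated by quadrics.
\end{proof}

For example, $\dim R^{(6)}_m=24,125,365$ for $m=1,2,3$. Keeping only the leading terms in $m$ turns the equation for $\theta$ into the Bessel function inversion that governs the Weil--Petersson volumes of $\monbar$; see \cite{KMZ}.

\section{The lattice of binomial identities}\label{sec:lattice}

Let $\zz^{S_k}$ be the free abelian group on the symbols $[\sigma]$. Send $[\sigma]$ to the sum of the unordered pairs of neighbours in the cyclic word $\infty\,0\,\sigma$, and let $\Lambda$ be the kernel. This is the lattice of the toric Parke--Taylor variety, denoted $\ker_\zz(A_n)$ in \cite{HP}. The binomials of \cite[Theorem 4.9]{HP} correspond to the following elements of $\Lambda$:
\begin{gather}
[\alpha\,abcd\,\gamma]+[\alpha\,bdac\,\gamma]-[\alpha\,abdc\,\gamma]-[\alpha\,bcad\,\gamma],\label{eq:typeI}\\
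[\alpha\,ab\,\beta\,cd\,\gamma]+[\alpha\,ba\,\beta\,dc\,\gamma]-[\alpha\,ab\,\beta\,dc\,\gamma]-[\alpha\,ba\,\beta\,cd\,\gamma]\qquad(\beta\neq\emptyset).\label{eq:typeII}
\end{gather}
Here Latin letters are elements of $[k]=\{1,\dots,k\}$ and Greek letters are words. Let $\Lambda_0$ be the lattice that these elements generate. Conjecture 4.12 of \cite{HP} asserts that $\Lambda_0=\Lambda$ for $n\geq7$. Call $\lambda\in\Lambda$ \emph{even} if $\sum_\sigma\lambda_\sigma\inv(\sigma)$ is even, where $\inv(\sigma)$ is the number of inversions.

\begin{theorem}\label{thm:lattice}
For $n\geq7$, the lattice $\Lambda_0$ consists exactly of the even elements of $\Lambda$, and it has index two in $\Lambda$. The lattice $\Lambda$ is generated by $\Lambda_0$ and any one element of the form
\begin{equation}\label{eq:odd}
[\alpha\,deabc]+[\alpha\,acedb]-[\alpha\,deacb]-[\alpha\,abdec].
\end{equation}
\end{theorem}

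Thus the conjecture is false as stated, although $\Lambda$ is generated by quadratic binomials for all $n\geq7$. The criterion given in \cite{HP} for checking the conjecture compares ranks, and so it cannot detect the index.

\begin{proof}
One checks directly that \eqref{eq:typeI} and \eqref{eq:typeII} are even, and that \eqref{eq:odd} lies in $\Lambda$ and is not even. It remains to show that every even element lies in $\Lambda_0$. Characters with values in $\qq/\zz$ separate the points of $\zz^{S_k}/\Lambda_0$. So it suffices to prove the following statement, in which $k\geq5$:

\smallskip
\noindent\emph{If $\varphi:S_k\to\qq/\zz$ vanishes on $\Lambda_0$, then $\varphi=\varepsilon\cdot\inv+\psi$, where $2\varepsilon=0$ and $\psi(\sigma)$ is a sum of weights attached to the unordered pairs of neighbours in $\infty\,0\,\sigma$.}
\smallskip

We will use that every alternating cocycle of positive degree on a full simplex is a coboundary.

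\emph{Step 1: second differences.} Put $D(\alpha|ab|\gamma)=\varphi(\alpha ab\gamma)-\varphi(\alpha ba\gamma)$. By \eqref{eq:typeII}, this depends only on $a$, $b$, the set of letters of $\alpha$, the last letter of $\alpha$ and the first letter of $\gamma$. Hence
\[
Q=D(\alpha|ab|cd\gamma)-D(\alpha|ab|dc\gamma)=D(\alpha ab|cd|\gamma)-D(\alpha ba|cd|\gamma)
\]
does not depend on the order of the letters within $\gamma$ or within $\alpha$. It is also unchanged when a letter $e$ is moved from $\alpha$ to $\gamma$. Indeed, using \eqref{eq:typeI} for the second equality,
\begin{align*}
D(\alpha eab|cd|\gamma)-D(\alpha eba|cd|\gamma)
&=D(\alpha aeb|cd|\gamma)-D(\alpha bea|cd|\gamma)\\
&=\varphi(\alpha abced\gamma)-\varphi(\alpha abdec\gamma)-\varphi(\alpha baced\gamma)+\varphi(\alpha badec\gamma)\\
&=D(\alpha|ab|cde\gamma)-D(\alpha|ab|dce\gamma).
\end{align*}
So $Q=Q(a,b;c,d)$ depends only on the four letters.

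\emph{Step 2: weights on ordered pairs.} Taking $\gamma$ empty gives $Q(a,b;c,d)=g_{cd}(b)-g_{cd}(a)$, where $g_{cd}(b)=D(\alpha b|cd|\emptyset)=-g_{dc}(b)$. Taking $\alpha$ empty shows in the same way that
\[
Q(a,b;c,d)+Q(a,b;d,e)+Q(a,b;e,c)=0.
\]
Therefore $\xi(c,d,e)=g_{cd}(b)+g_{de}(b)+g_{ec}(b)$ is independent of $b\notin\{c,d,e\}$. Any four letters avoid some $b$, so $\xi$ is a $2$-cocycle on $[k]$. Subtracting from $g$ a $1$-cochain that is independent of $b$, we may assume that $\xi=0$. For each $b$, the function $(c,d)\mapsto g_{cd}(b)$ is now a $1$-cocycle on $[k]\setminus\{b\}$. Write it as $\rho(b,c)-\rho(b,d)$. Then
\[
Q(a,b;c,d)=\rho(b,c)-\rho(b,d)-\rho(a,c)+\rho(a,d).
\]
The function $\varphi_\rho(\sigma)=\sum_{i=1}^{k-1}\rho(\sigma_i,\sigma_{i+1})$ vanishes on \eqref{eq:typeII} and has this same $Q$. So the first differences of $\varphi'=\varphi-\varphi_\rho$ depend only on $a$, $b$ and the set $M$ of letters of $\alpha$. Denote them by $D_M(a,b)=-D_M(b,a)$.

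\emph{Step 3: the weights are symmetric up to a coboundary.} Put $\eta(a,b)=\rho(a,b)-\rho(b,a)$. On \eqref{eq:typeI}, the function $\varphi_\rho$ takes the value $A(a,c,d)=\eta(a,c)+\eta(c,d)+\eta(d,a)$. Passing from $bcad$ to $bdac$ through $bacd$ and $badc$, we find that $\varphi'$ takes the value $D_M(a,c)-D_M(a,d)$, where $M$ is the set of letters of $\alpha b$. Hence
\begin{equation}\label{eq:DA}
D_M(a,d)-D_M(a,c)=A(a,c,d)
\end{equation}
for all nonempty $M$ and distinct $a,c,d\notin M$. Since $A(a,c,d)=A(c,d,a)$, this gives $D_M(a,d)=D_M(d,c)$.

If $|M|=1$, at least four letters lie outside $M$. For distinct $d,c,c'\notin M$ we can choose a fourth letter $a\notin M$, and then $D_M(d,c)=D_M(a,d)=D_M(d,c')$. By \eqref{eq:DA}, $A$ vanishes on triples outside $M$. Every triple avoids some singleton, so $A=0$. Thus $\eta(a,b)=\zeta(b)-\zeta(a)$ for some function $\zeta$, and $\rho(a,b)-\zeta(b)$ is symmetric. The sum $\sum_{i\geq2}\zeta(\sigma_i)$ is a constant minus $\zeta(\sigma_1)$. It can be absorbed into the weights of $\{\infty,0\}$ and $\{0,\sigma_1\}$. So $\varphi_\rho$ has the form required of $\psi$.

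\emph{Step 4: the sign.} Let $1\le|M|\le k-3$. By \eqref{eq:DA}, $D_M(a,c)$ does not depend on $c$. Together with antisymmetry, this shows that $D_M$ is a constant $\varepsilon_M$ with $2\varepsilon_M=0$. Running through the six orders of three letters $a,b,c\notin M$ gives, for every $M$,
\begin{equation}\label{eq:hex}
D_M(a,b)+D_M(b,c)+D_M(c,a)+D_{M\cup b}(a,c)+D_{M\cup c}(b,a)+D_{M\cup a}(c,b)=0.
\end{equation}
For $1\le|M|\le k-4$ this reads $\varepsilon_M=\varepsilon_{M\cup a}+\varepsilon_{M\cup b}+\varepsilon_{M\cup c}$. At least four letters lie outside such an $M$. Comparing triples, we see that $\varepsilon_{M\cup a}$ is independent of $a$, and hence equal to $\varepsilon_M$. As $k\geq5$, it follows that all the $\varepsilon_M$ are equal to a single $\varepsilon$.

Subtract $\varepsilon\cdot\inv$ from $\varphi'$, so that $D_M=0$ for $1\le|M|\le k-3$. Equation \eqref{eq:hex} for $|M|=0$ and for $|M|=k-3$ now says that $D_\emptyset(a,b)$ and $D_{[k]\setminus\{a,b\}}(a,b)$ are $1$-cocycles. So the remaining function is the sum of a constant, a function of $\sigma_1$ and a function of $\sigma_k$. These are weights on $\{\infty,0\}$, $\{0,\sigma_1\}$ and $\{\sigma_k,\infty\}$.
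\end{proof}

\section{Generators of the Parke--Taylor ideal}\label{sec:ideal}

\subsection{The polynomial ring}
Let $T$ and $U$ be trees and let $j\in[k]$. Exchange the parents of $j$ in $T$ and $U$, and suppose that the results $T'$ and $U'$ are again trees. By Lemma \ref{lem:trees}(1), the \emph{exchange quadric}
\[
z_Tz_U-z_{T'}z_{U'}
\]
lies in $I_n$.

\begin{theorem}\label{thm:gens}
Over $\zz$, and over every field, the exchange quadrics generate $I_n$. It suffices to use those in which $U$ is increasing and at most one vertex of $T$ is smaller than its parent.
\end{theorem}

The quadrics used in the proof are $2\times2$ minors for the Segre embeddings attached to various orderings of the points. Theorem \ref{thm:gens} is therefore an explicit and integral form of the characteristic zero generation theorem of \cite{KT}.

\begin{example}
Let $n=5$, and write a tree as its list of parents. Take $T=(0,3,0)$, $U=(0,0,1)$ and $j=3$. The exchange quadric is
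\[
(z_{132}+z_{312}+z_{321})(z_{123}+z_{132}+z_{213})-z_{132}\sum_{\sigma\in S_3} z_\sigma
=(z_{312}+z_{321})(z_{123}+z_{213})-z_{132}z_{231}.
\]
\end{example}

We work over $\zz$. For distinct $a,b<p<j$ we have the identity
\begin{equation}\label{eq:arnold}
y_{ap}(y_{pj}-y_{aj})=y_{aj}y_{pj},
\end{equation}
and the same identity with $b$ in place of $a$. Consequently the cubic
\[
C_{abpj}=Y_{ap}Y_{bj}(Y_{pj}-Y_{aj})-Y_{bp}Y_{aj}(Y_{pj}-Y_{bj})
\]
vanishes under $Y\mapsto y$. These are the equations of Monin and Rana \cite{MR}, in our coordinates. Let $J\subset S$ be the ideal that they generate.

\begin{lemma}\label{lem:span}
If $d_j\geq2$ for all $j$, then the abelian group $S_d/J_d$ is generated by $\chi_k(d)$ elements.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=1$ being clear. Let $S'$ and $J'$ be the ring and ideal for $k-1$. To a monomial of $S_d$ attach the pair $(p,e)$, where $p$ is the largest index such that $Y_{pk}$ occurs and $e$ is the exponent of $Y_{pk}$. Filter $S_d$ by the lexicographic order on these pairs, and give $S_d/J_d$ the induced filtration. The piece with $p=0$ is a quotient of $S'_{d'}/J'_{d'}$.

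Let $p\geq1$ and put $r=d_k-e$, so that $0\le r<d_k$. The piece $(p,e)$ is spanned by the products of $Y_{pk}^e$, a monomial of degree $r$ in $Y_{0k},\dots,Y_{p-1,k}$, and a monomial of $S'_{d'}$. Modulo earlier pieces we have
\[
Y_{pk}^{e-1}C_{abpk}\equiv Y_{pk}^e(Y_{ap}Y_{bk}-Y_{bp}Y_{ak}).
\]
So in this piece we may exchange the first indices of any two factors $Y_{ap}$ and $Y_{bk}$ with $a,b<p$. The class of a monomial therefore depends only on its image under $Y_{pk}\mapsto1$ and $Y_{ik}\mapsto Y_{ip}$ for $i<p$. This makes the piece a quotient of $S'_{d'+re_p}$.

The subgroup $J'_{d'+re_p}$ is spanned by products $C\mu$ of a generator $C$ and a monomial $\mu$. The cubic $C$ has degree at most $2\le d_p$ in the variables $Y_{ip}$, so $\mu$ contains at least $r$ of them. Replace $r$ such factors $Y_{ip}$ by $Y_{ik}$, and multiply by $Y_{pk}^e$. This lifts $C\mu$ to an element of $J_d$. Hence the piece is a quotient of $S'_{d'+re_p}/J'_{d'+re_p}$. The lemma now follows from the induction hypothesis and \eqref{eq:rec}.
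\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gens}]
Let $m\geq2$. The group $S_{m\one}/J_{m\one}$ is generated by $\chi_k(m\one)$ elements. After tensoring with any field it surjects onto $R_m$, which has dimension $\chi_k(m\one)$ by Corollary \ref{cor:koszul}. So the group is free of that rank, and it is isomorphic to $R_m$ over $\zz$ and after tensoring with any field. For $m\le1$ the same holds by Lemma \ref{lem:trees}.

The kernel of the surjection $\zz[z_\sigma]\to\bigoplus_mS_{m\one}$ is the Segre ideal, which is generated by the exchange quadrics of pairs of increasing trees. Each cubic $C_{abpj}$ has degree $e_p+2e_j\le 2\cdot\one$. Therefore the ideal $\bigoplus_mJ_{m\one}$ is generated by the products $C_{abpj}\,\mu$ of degree $2\cdot\one$, where
\[
\mu=Y_{cp}\prod_{v\neq p,j}Y_{f(v)v}Y_{g(v)v}
\]
for some indices $c<p$ and $f(v),g(v)<v$.

For $i\in\{a,b\}$ define $T_i$ and $U_i$ by
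\[
T_i(p)=j,\quad T_i(j)=i,\quad T_i(v)=f(v),\qquad U_i(p)=c,\quad U_i(j)=i,\quad U_i(v)=g(v).
\]
The tree $U_i$ is increasing. Also $T_i$ is a tree: its only upward step is $p\to j$, and this is followed by a step to $i<p$. By Lemma \ref{lem:trees} and \eqref{eq:arnold},
\[
z_{T_i}=-Y_{ip}(Y_{pj}-Y_{ij})\prod_{v\ne p,j}Y_{f(v)v}\qquad\text{in }S_{\one}.
\]
Hence the exchange quadric $z_{T_a}z_{U_b}-z_{T_b}z_{U_a}$ maps to $-C_{abpj}\,\mu$.
\end{proof}

\subsection{The Laurent ring}
We now take $\kk=\cc$. With the signs that make them vanish on $\pt_n$, the binomials of \eqref{eq:typeI} and \eqref{eq:typeII} are
\begin{equation}\label{eq:binoms}
\begin{gathered}
z_{\alpha abcd\gamma}z_{\alpha bdac\gamma}+z_{\alpha abdc\gamma}z_{\alpha bcad\gamma},\\
z_{\alpha ab\beta cd\gamma}z_{\alpha ba\beta dc\gamma}-z_{\alpha ab\beta dc\gamma}z_{\alpha ba\beta cd\gamma}\qquad(\beta\ne\emptyset).
\end{gathered}
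\end{equation}
The first two families of lifted Pl\"ucker relations in \cite[Proposition 5.5]{HP} are, for $a<b<c$,
\begin{gather}
z_{\alpha acb}z_{\alpha bac}+z_{\alpha abc}z_{\alpha bca}+z_{\alpha acb}z_{\alpha bca},\label{eq:lift1}\\
z_{bca\alpha}z_{cab\alpha}+z_{cba\alpha}z_{acb\alpha}+z_{bca\alpha}z_{acb\alpha}.\label{eq:lift2}
\end{gather}
The following result proves \cite[Conjecture 5.8]{HP} for $n\geq7$, and shows that the third family of lifts is not needed.

\begin{theorem}\label{thm:laurent}
For $n\geq7$, the quadrics \eqref{eq:binoms}, \eqref{eq:lift1} and \eqref{eq:lift2} generate the ideal $I_n\cdot\cc[z_\sigma^{\pm1}]$.
\end{theorem}

\begin{proof}
Let $p_{ab}=-p_{ba}$, for distinct $a,b\in\{\infty,0,\dots,k\}$, be coordinates on a torus. Let $V_+$ be its image under
\[
z_\sigma=\frac{1}{p_{\infty0}\,p_{0\sigma_1}\,p_{\sigma_1\sigma_2}\cdots p_{\sigma_k\infty}}.
\]
This is a coset of the subtorus defined by $\Lambda$, and the map onto it is smooth and surjective. The binomials \eqref{eq:binoms} define a coset of the subgroup defined by $\Lambda_0$. By Theorem \ref{thm:lattice}, this is the reduced scheme $V_+\sqcup V_-$, where $V_-$ is obtained from $V_+$ by $z_\sigma\mapsto\mathrm{sgn}(\sigma)z_\sigma$.

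Put $q_{ab}=p_{ab}/(p_{a\infty}p_{b\infty})$ for $a,b\neq\infty$. Clearing denominators, we find that on $V_\pm$ the trinomials \eqref{eq:lift1} and \eqref{eq:lift2} pull back to units times
\[
q_{bc}-q_{ac}\pm q_{ab}\qquad\text{and}\qquad q_{0a}q_{bc}-q_{0b}q_{ac}\pm q_{0c}q_{ab}\qquad(1\le a<b<c\le k).
\]
On $V_-$, the first family gives $q_{bc}=q_{1c}+q_{1b}$ for $2\le b<c$, and also $q_{34}=q_{24}+q_{23}$. Substituting yields $2q_{12}=0$. So the trinomials have no common zero on $V_-$.

On $V_+$, the first family says that $q_{ab}=x_b-x_a$, where $x_1=0$ and $x_b=q_{1b}$. The second family then says that $q_{0a}=\lambda x_a+\mu$, where $\lambda$ and $\mu$ are determined by $q_{01}$ and $q_{02}$. These eliminations are valid for schemes, since they divide only by the unit $q_{12}$. The pulled-back scheme is thus an open subset of the affine space with coordinates $p_{0\infty},\dots,p_{k\infty},x_2,\dots,x_k,\lambda,\mu$. It is integral, so the subscheme of $V_+$ defined by the trinomials is integral too.

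On the dense set where $\lambda\neq0$, put $x_0=-\mu/\lambda$. There $z_\sigma$ equals $f_\sigma(x)$ times a factor that is independent of $\sigma$, and every configuration of distinct points and every nonzero factor occur. Hence our integral scheme is the intersection of the torus with the affine cone over $\pt_n$.
\end{proof}

\end{document}
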